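\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand*{\eps}{\varepsilon}
\newcommand*{\E}{\mathbb{E}}
\newcommand*{\pr}{\mathbb{P}}
\newcommand*{\eqdef}{\stackrel{\mbox{\normalfont\tiny def}}{=}}

\title{Steering random walks without decomposing the graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that each step of a random walk is handed to a controller with probability $\eps$. Bukh and Dubroff proved that the controller can make the walk cover any connected $n$-vertex graph of maximum degree $\Delta$ in expected time $\Delta\eps^{-1}n^{1+o(1)}$. We give a short proof of the stronger bound $16\Delta\eps^{-1}n\log_2^2 n$. In place of a decomposition of the graph, the proof uses a telescoping sum.
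\end{abstract}

\paragraph{Steered random walks.}
A random walk wastes much of its time on vertices that it has already seen. How much of this time can a little steering save? A model for this question was proposed by Azar, Broder, Karlin, Linial, and Phillips \cite{ABKLP}. Georgakopoulos, Haslegrave, Sauerwald, and Sylvester \cite{GHSS,HSS} extended it to controllers that remember the past.

Let $G$ be a connected graph, and let $0<\eps\leq 1$. A \emph{bias function} $\varphi$ maps every finite walk in $G$ to a probability distribution on the neighbors of its last vertex. The corresponding \emph{$\eps$-biased walk} draws its next vertex from this distribution with probability $\eps$, and moves to a uniformly random neighbor otherwise. Writing $\tau_{\varphi,x}$ for the number of steps that this walk needs to visit all vertices when started at $x$, put
\[
  T(G,\eps)\eqdef\inf_\varphi\max_{x\in V(G)}\E[\tau_{\varphi,x}].
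\]
Let $f_\Delta(n,\eps)$ be the largest value of $T(G,\eps)$ among connected $n$-vertex graphs of maximum degree at most $\Delta$. All logarithms are to base~$2$.

\paragraph{Old and new results.}
Olesker-Taylor, Sauerwald, and Sylvester \cite{OSS} showed that, for fixed $\eps$, regular expanders of bounded degree satisfy $T(G,\eps)=O(n)$. They asked whether all graphs of bounded degree do. The main theorem of Bukh and Dubroff \cite[Theorem~3]{BD} comes close:
\begin{equation}\label{eq:BD}
  f_\Delta(n,\eps)<\Delta\eps^{-1}n^{1+o(1)}.
\end{equation}

Its proof has two halves. The first shows that every graph can be covered by pieces of small radius whose neighborhoods overlap little. The second applies this to a power of $G$, thickens the pieces, estimates the cover time of each by the Matthews bound \cite{Matthews}, and explores the pieces along a spanning tree. Tung and Ueltzen \cite{TU} improved the first half using the random clustering of Miller, Peng, and Xu \cite{MPX}. Keeping the second half as a black box, they obtained $f_\Delta(n,\eps)=O(\Delta\eps^{-1}n\log^3 n)$.

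We give a direct argument, which uses neither pieces nor the Matthews bound, and which saves another logarithm.

\begin{theorem}\label{thm:main}
If $G$ is a connected graph with $n\geq 2$ vertices and $m$ edges, and $0<\eps\leq 1$, then
\[
  T(G,\eps)\leq 32\eps^{-1}m\log^2 n.
\]
\end{theorem}

As $m\leq\Delta n/2$, this yields $f_\Delta(n,\eps)\leq 16\Delta\eps^{-1}n\log^2 n$, and hence \eqref{eq:BD} with an $o(1)$ term that depends on neither $\Delta$ nor $\eps$. It does not settle the question from \cite{OSS}.

\paragraph{Proof idea and the main lemma.}
We give every vertex its own random closed walk, which is taken as a detour when that vertex is first reached. If the vertices are listed beginning with the starting point, and every later vertex lies on the detour of an earlier one, then all of them get visited. The detours are generated by edge weights, which we now describe.

A \emph{weighting} of $G$ is a function $w\colon E(G)\to(0,\infty)$. Put $w(v)\eqdef\sum_{e\ni v}w(e)$. The \emph{$w$-walk} leaves a vertex $v$ along the edge $e\ni v$ with probability $w(e)/w(v)$. We write $R_w(u,v)$ for the effective resistance between $u$ and $v$ when each edge $e$ has resistance $1/w(e)$. An \emph{excursion from $v$} is a $w$-walk started at $v$ and stopped on its first return there. The only results that we quote are three textbook facts \cite[Chapters 1 and 9]{LP}, valid for any two distinct vertices $u,v$:
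\begin{enumerate}[label=(F\arabic*),leftmargin=*]
\item\label{F:length} An excursion from $v$ has expected length $2\sum_e w(e)/w(v)$.
\item\label{F:hit} An excursion from $v$ visits $u$ with probability $1/\bigl(w(v)R_w(v,u)\bigr)$.
\item\label{F:path} If a path $P$ contains $u$ and $v$, then $R_w(v,u)\leq\sum_{e\in P}1/w(e)$.
\end{enumerate}

\begin{lemma}\label{lem:weights}
Let $G$ and $\eps$ be as in Theorem~\ref{thm:main}. List the vertices as $v_1,\dots,v_n$ so that each $v_j$ with $j\geq 2$ is adjacent to an earlier vertex. Then there are weightings $w_1,\dots,w_n$ of $G$ such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $w_i(f)\geq(1-\eps)w_i(e)$ for every $i$ and all edges $e,f$ sharing a vertex,
\item $\sum_i w_i(e)\leq 2$ for every edge $e$, and
\item $\sum_{i<j}1/R_{w_i}(v_i,v_j)\geq\eps/(2\log n)$ for every $j\geq 2$.
\end{enumerate}
\end{lemma}

The detour at $v_i$ will be a $w_i$-walk. Part (a) lets the controller produce it, part (b) keeps the total length of the detours small, and part (c) makes it likely that $v_j$ is found by an earlier detour. We deduce the theorem in Section~\ref{sec:proof}, and prove the lemma in Section~\ref{sec:weights}.

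Several ingredients are borrowed. Emulating a walk whose weights decay exponentially with distance is a device from \cite{OSS}, used also in \cite{BD}. Interrupting one closed walk to run another is how the pieces are joined in \cite{BD}, and goes back to Hierholzer's construction of Euler tours. Taking a Poisson number of excursions amounts to stopping a continuous-time walk at an inverse local time, which is standard in the study of cover times (see, e.g., \cite{DLP}). The weights rely on the familiar fact that the $\ell^{\log n}$ norm approximates the maximum of $n$ numbers. The new point is that the successive increments of such a norm can replace the decomposition.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $v_1$ be the starting vertex, and list the other vertices as $v_2,\dots,v_n$ in order of distance from $v_1$. Take $w_1,\dots,w_n$ from Lemma~\ref{lem:weights}, and set
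\[
  \lambda\eqdef 4\eps^{-1}\log^2 n.
\]

\paragraph{The detours.}
Let $N_i$ be a Poisson random variable of mean $\lambda w_i(v_i)$, and let the closed walk $D_i$ consist of $N_i$ excursions of the $w_i$-walk from $v_i$. All these choices are independent, and $D_i$ may have length zero. By \ref{F:length} and part (b), the expected total length of $D_1,\dots,D_n$ is
\begin{equation}\label{eq:length}
  2\lambda\sum_i\sum_e w_i(e)\leq 4\lambda m.
\end{equation}
By \ref{F:hit}, for $i<j$ the number of excursions in $D_i$ that visit $v_j$ is Poisson with mean $\lambda/R_{w_i}(v_i,v_j)$. So, for $j\geq 2$, part (c) gives
\[
  \pr[D_1,\dots,D_{j-1}\text{ all miss }v_j]
  =\exp\Bigl(-\sum_{i<j}\frac{\lambda}{R_{w_i}(v_i,v_j)}\Bigr)
  \leq\exp(-2\log n)\leq n^{-2}.
\]
Therefore, with probability at least $1-1/n\geq 1/2$,
\begin{equation}\label{eq:good}
  \text{every $v_j$ with $j\geq 2$ lies on some $D_i$ with $i<j$.}
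\end{equation}

\paragraph{The strategy.}
We splice the detours into a single walk, called a \emph{round}. Begin by following $D_1$. On reaching a vertex $v_j\neq v_1$ for the first time in the round, suspend the current detour, follow $D_j$ subject to this same rule, and then resume the suspended detour. Resuming is possible because $D_j$ ends at $v_j$.

No detour is begun twice, and every detour that is begun is completed. So the round ends at $v_1$, and its expected length is at most $4\lambda m$ by \eqref{eq:length}. If \eqref{eq:good} holds, then induction on $j$ shows that the round visits $v_j$ and traverses all of $D_j$, for every $j$.

Now perform independent rounds one after another. The $k$th round is needed only if \eqref{eq:good} fails in all the previous ones. This event has probability at most $2^{1-k}$ and is independent of the $k$th round. Hence the expected time to cover $G$ is at most
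\begin{equation}\label{eq:final}
  \sum_{k\geq 1}2^{1-k}\cdot 4\lambda m=32\eps^{-1}m\log^2 n.
\end{equation}

It remains to realize this process as an $\eps$-biased walk. Draw the numbers $N_i$ for all rounds in advance, but reveal the steps of the detours only as they are taken. These numbers and the history of the walk determine the detour $D_i$ to which the next step belongs. Conditionally on them, that step is a step of the $w_i$-walk from the current vertex $x$. By part (a), it goes to each neighbor $y$ of $x$ with probability
\[
  \frac{w_i(xy)}{w_i(x)}\geq\frac{1-\eps}{\deg x}.
\]
This probability can thus be written as $(1-\eps)/\deg x+\eps q(y)$ for a probability distribution $q$ on the neighbors of $x$, and the controller uses $q$. Every outcome of the numbers $N_i$ defines a bias function in this way, and at least one outcome does no worse than the average, which is bounded in \eqref{eq:final}. Since the history includes the starting vertex, the bias functions for different starting vertices combine into one. \qed

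\section{Telescoping weights}\label{sec:weights}

\begin{proof}[Proof of Lemma~\ref{lem:weights}]
Put $\theta\eqdef 1-\eps/2$ and $\alpha\eqdef 1/\log n$, so that $0<\alpha\leq 1$. Let $d_i(e)$ be the distance from $v_i$ to the nearer endpoint of the edge $e$. Define
\[
  S_i(e)\eqdef\sum_{k=1}^{i}\theta^{d_k(e)}
  \qquad\text{and}\qquad
  w_i(e)\eqdef S_i(e)^\alpha-S_{i-1}(e)^\alpha,
\]
where $S_0(e)=0$. The weights are positive, and $\sum_i w_i(e)=S_n(e)^\alpha\leq n^\alpha=2$. This is (b).

Next, by the fundamental theorem of calculus,
\[
  w_i(e)=\alpha\,\theta^{d_i(e)}\int_0^1\bigl((1-t)S_{i-1}(e)+tS_i(e)\bigr)^{\alpha-1}\,dt.
\]
Suppose that the edges $e$ and $f$ share a vertex. Then $|d_k(f)-d_k(e)|\leq 1$ for all $k$, and so $S_k(f)\leq\theta^{-1}S_k(e)$ for all $k$. As $\alpha-1\leq 0$, the integrand for $f$ is at least $\theta^{1-\alpha}$ times the integrand for $e$. Hence
\begin{equation}\label{eq:ratio}
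  w_i(f)\geq\theta^{\,d_i(f)-d_i(e)+1-\alpha}\,w_i(e).
\end{equation}
The exponent is at most $2$, and $\theta^2\geq 1-\eps$. This proves (a).

For (c), fix $j\geq 2$, and let $e$ be an edge from $v_j$ to an earlier vertex. That vertex contributes $\theta^0$ to $S_{j-1}(e)$, so $S_{j-1}(e)\geq 1$. Given $i<j$, consider the path that consists of $e$ followed by a shortest path to $v_i$ from the nearer endpoint of $e$. It contains both $v_j$ and $v_i$. From each of its edges to the next, $d_i$ drops by one, and so by \eqref{eq:ratio} the weight $w_i$ is multiplied by at least $\theta^{-\alpha}$. Thus \ref{F:path} gives
\[
  R_{w_i}(v_i,v_j)\leq\frac{1+\theta^\alpha+\theta^{2\alpha}+\dotsb}{w_i(e)}=\frac{1}{(1-\theta^\alpha)\,w_i(e)}.
\]
Bernoulli's inequality shows that $1-\theta^\alpha\geq\alpha\eps/2$. Telescoping once more,
\[
  \sum_{i<j}\frac{1}{R_{w_i}(v_i,v_j)}
  \geq\frac{\alpha\eps}{2}\sum_{i<j}w_i(e)
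  =\frac{\alpha\eps}{2}\,S_{j-1}(e)^\alpha
  \geq\frac{\eps}{2\log n}.\qedhere
\]
\end{proof}

\begin{thebibliography}{10}

\bibitem{ABKLP}
Y.~Azar, A.~Z. Broder, A.~R. Karlin, N.~Linial, and S.~Phillips.
\newblock Biased random walks.
\newblock \emph{Combinatorica}, 16:1--18, 1996.

\bibitem{BD}
B.~Bukh and Q.~Dubroff.
\newblock Faster random walks via infrequent steering.
\newblock arXiv:2605.18712, 2026.

\bibitem{DLP}
J.~Ding, J.~R. Lee, and Y.~Peres.
\newblock Cover times, blanket times, and majorizing measures.
\newblock \emph{Ann. of Math.}, 175:1409--1471, 2012.

\bibitem{GHSS}
A.~Georgakopoulos, J.~Haslegrave, T.~Sauerwald, and J.~Sylvester.
\newblock Choice and bias in random walks.
\newblock In \emph{11th Innovations in Theoretical Computer Science Conference (ITCS)}, 2020.

\bibitem{HSS}
J.~Haslegrave, T.~Sauerwald, and J.~Sylvester.
\newblock Time dependent biased random walks.
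\newblock \emph{ACM Trans. Algorithms}, 18, 2022. arXiv:2006.02475.

\bibitem{LP}
D.~A. Levin and Y.~Peres.
\newblock \emph{Markov Chains and Mixing Times}.
\newblock Second edition, with contributions by E.~L. Wilmer. American Mathematical Society, 2017.

\bibitem{Matthews}
P.~Matthews.
\newblock Covering problems for Markov chains.
\newblock \emph{Ann. Probab.}, 16:1215--1228, 1988.

\bibitem{MPX}
G.~L. Miller, R.~Peng, and S.~C. Xu.
\newblock Parallel graph decompositions using random shifts.
\newblock In \emph{25th ACM Symposium on Parallelism in Algorithms and Architectures (SPAA)}, 2013.

\bibitem{OSS}
S.~Olesker-Taylor, T.~Sauerwald, and J.~Sylvester.
\newblock Time-biased random walks and robustness of expanders.
\newblock arXiv:2412.13109, 2024.

\bibitem{TU}
N.~Tung and R.~Ueltzen.
\newblock On efficient graph covers and steered random walks.
\newblock arXiv:2607.25016, 2026.

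\end{thebibliography}
\end{document}
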